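\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\newcommand{\modr}{\operatorname{mod}(R)}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\us}{\underline{s}}
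\newcommand{\ux}{\underline{x}}

\begin{document}

\title{Derived equivalences via exact subcomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a resolving subcategory $\CA$ and a Serre subcategory $\SL$ of the finitely generated modules over a commutative noetherian ring, we give a short proof of the equivalence $D^b(\bA\cap\SL)\simeq D^b_{\SL}(\CA)$ of Ganapathy and Sane. The proof divides a complex by a maximal exact subcomplex and resolves the quotient inside $\SL$. It shows that the natural functor is an equivalence precisely when every module in $\SL$ is a quotient of a module in $\SL$ of finite $\CA$-dimension. Exact subcomplexes also yield a short proof, with a better bound, of their theorem on factoring maps of Koszul complexes through Tate resolutions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative noetherian ring, $\modr$ is the category of finitely generated $R$-modules, $\CA\subseteq\modr$ is a resolving subcategory and $\SL\subseteq\modr$ is a Serre subcategory. We write $\bA$ for the modules admitting a finite resolution by modules in $\CA$, and $\SL_{V(I)}$ for the modules supported on $V(I)$. For a full additive subcategory $\CK$ of $\modr$, the bounded complexes over $\CK$ form a category $Ch^b(\CK)$, and those with homology in $\SL$ form $Ch^b_{\SL}(\CK)$. Inverting quasi-isomorphisms gives $D^b(\CK)$ and $D^b_{\SL}(\CK)$. Taking $\CA$-resolutions defines a functor
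\[
\rho\colon D^b(\bA\cap\SL)\longrightarrow D^b_{\SL}(\CA).
\]
Sanders and Sane \cite{SS} proved that $\rho$ is an equivalence under their condition $(*)$: every ideal $J$ with $R/J\in\SL$ contains a regular sequence $a_1,\dots,a_c$ with $R/(a_1,\dots,a_c)\in\SL$. Ganapathy and Sane \cite[Theorem 1.1]{GS} extended this to the three cases listed below. We give a short proof of their theorem, in the following sharper form.

\begin{thm}\label{main}
The functor $\rho$ is an equivalence if and only if
\begin{equation}\tag{Q}\label{Q}
\text{every module in $\SL$ is a quotient of a module in $\bA\cap\SL$.}
\end{equation}
In particular, it is an equivalence under each of the following hypotheses:
\begin{enumerate}
\item $R$ is regular.
\item Condition $(*)$ holds for $\SL$.
\item $\SL=\SL_{V(I)}$, and $R/I_n\in\bA$ for all $n$, for some filtration $\{I_n\}$ of $I$ equivalent to the $I$-adic one.
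\end{enumerate}
\end{thm}

Equivalence of filtrations means that each term of either filtration contains a term of the other. If the $R/I_n$ in (3) can be chosen of finite projective dimension, $I$ is said to have \emph{eventually finite projective dimension} (efpd). We thus also recover \cite[Corollary 1.2]{GS}.

\begin{cor}\label{cor}
If $I$ has efpd and $\SL=\SL_{V(I)}$, then $\rho$ is an equivalence for every $\CA$. This applies whenever $R$ has prime characteristic and $\pd(R/I)<\infty$.
\end{cor}

The proof in \cite{GS} first factors a map of Koszul complexes through a Tate resolution. It combines this with a construction of Foxby and Halvorsen to produce \emph{strong reducers}, and then runs the induction of \cite{SS} on the width of the homology, for objects and morphisms together. The sequel \cite{KS} extends the equivalence to abelian categories, again by means of strong reducers.

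None of these steps is needed here. The idea is to pass through complexes over $\SL$ which have finite $\CA$-dimension \emph{as complexes}, although their terms need not lie in $\bA$. Given $X\in Ch^b_{\SL}(\CA)$, we construct quasi-isomorphisms
\[
X\longrightarrow X/W\longleftarrow E,\qquad X/W\in Ch^b(\SL),\quad E\in Ch^b(\bA\cap\SL).
\]
Here $W$ is any maximal exact subcomplex of $X$, and $E$ is a resolution of $X/W$ built using \eqref{Q}. The resolution can be stopped because $X/W$ has finite $\CA$-dimension. The calculus of fractions then takes care of all morphisms.

Each of the two arrows comes from a known technique. The first underlies the classical equivalence $D^b(\SL_{V(I)})\simeq D^b_{\SL_{V(I)}}(\modr)$; see Keller \cite[1.15]{Keller}, and Larsen and Lunts \cite{LL}, who remove two-term exact subcomplexes one at a time using the Artin--Rees property. The second is the usual construction of resolutions \cite[Lemma I.4.6]{Hartshorne}, \cite{HvR}. A quotient condition similar to \eqref{Q} is used in \cite[Theorem 1.2]{KS}, alongside strong reducers, to replace $\bA\cap\SL$ by its objects of bounded $\CA$-dimension. Our contribution is the observation that the two techniques together prove the whole theorem.

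The factorization theorem \cite[Theorem 3.5]{GS} plays no role in this argument, but it too follows quickly from an exact subcomplex. Let $\us=s_1,\dots,s_d\in R$ with $d\geq1$, let $\us^r=s_1^r,\dots,s_d^r$, and let $M\in\modr$. For $u\geq r$, let $\kappa^{u,r}\colon K(\us^u;M)\to K(\us^r;M)$ be the natural map of Koszul complexes.

\begin{thm}\label{tate}
There is an integer $h\geq0$ such that, for all $r\geq1$ and $u\geq h+rd$, the map $\kappa^{u,r}$ is zero on homology in positive degrees and extends to every Tate complex on $K(\us^u;M)$.
\end{thm}

Tate complexes (Definition \ref{def-tate}) include the Tate resolution of $R/(\us^u)$. In the bound of \cite{GS}, the coefficient of $r$ is $d^d$ instead of $d$. We also recover that bound with its original constants in Proposition \ref{original}.

\section{Preliminaries}

Complexes are indexed homologically, with cycles $Z_n$ and boundaries $B_n$, and $(\Sigma X)_n=X_{n-1}$. The cone $C$ of $f\colon X\to Y$ has $C_n=X_{n-1}\oplus Y_n$ and $\partial(x,y)=(-\partial x,f(x)+\partial y)$. The three lemmas in this section are standard, and we include their proofs.

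\subsection*{Subcategories of $\modr$}
A \emph{Serre} subcategory is closed under submodules, quotients and extensions. A \emph{resolving} subcategory contains $R$ and is closed under direct summands, extensions and kernels of surjections between its objects. In particular, it contains the finitely generated projective modules.

\begin{lemma}[cf.\ \cite{Gabriel}]\label{support}
If $M\in\SL$, $N\in\modr$ and $\Supp N\subseteq\Supp M$, then $N\in\SL$.
\end{lemma}
\begin{proof}
Let $J=\Ann M$. Then $R/J$ embeds in a finite direct sum of copies of $M$, so every finitely generated $R/J$-module lies in $\SL$. A power of $J$ kills $N$, so $N$ is an iterated extension of such modules.
\end{proof}

\subsection*{Inverting quasi-isomorphisms}
Let $K^b(\CK)$ and $K^b_{\SL}(\CK)$ be the homotopy categories. Inverting quasi-isomorphisms identifies homotopic maps, so we may construct the derived categories from these. For a full triangulated subcategory $\CU$ of $K^b(\modr)$, write $D(\CU)$ for its localization at the quasi-isomorphisms.

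\begin{lemma}[cf.\ {\cite[Corollary 7.2.2]{KaSch}}]\label{fractions}
Let $\CU\subseteq\CV$ be full triangulated subcategories of $K^b(\modr)$. Then $D(\CU)\to D(\CV)$ is an equivalence if either of the following holds:
\begin{enumerate}[(a)]
\item every $X\in\CV$ admits a quasi-isomorphism $U\to X$ with $U\in\CU$;
\item every $X\in\CV$ admits a quasi-isomorphism $X\to U$ with $U\in\CU$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a); the other case is dual. The functor is essentially surjective. For $U',U''\in\CU$, morphisms $U'\to U''$ in $D(\CV)$ are computed as the colimit of $\operatorname{Hom}_{\CV}(X,U'')$ over the quasi-isomorphisms $X\to U'$ in $\CV$. By (a), those with $X\in\CU$ are cofinal, so the functor is fully faithful.
\end{proof}

\subsection*{Complexes of finite $\CA$-dimension}
A \emph{projective resolution} of $X\in Ch^b(\modr)$ is a quasi-isomorphism $P\to X$, where the $P_n$ are finitely generated projective and vanish for $n\ll0$.

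\begin{defn}
A complex $X\in Ch^b(\modr)$ has \emph{finite $\CA$-dimension} if it has a projective resolution $P$ with $Z_n(P)\in\CA$ for all $n\gg0$.
\end{defn}

\begin{lemma}\label{dimension}
\begin{enumerate}[(i)]
\item Having finite $\CA$-dimension is invariant under quasi-isomorphisms and is preserved by shifts and cones.
\item Every complex in $Ch^b(\bA)$ has finite $\CA$-dimension. A module which has finite $\CA$-dimension as a complex lies in $\bA$.
\item If $X$ has finite $\CA$-dimension, there is a quasi-isomorphism $X'\to X$ with $X'\in Ch^b(\CA)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Lift a chain map $f\colon X\to Y$, up to homotopy, to a map $P\to Q$ of projective resolutions. The cone $C$ of the lift is a projective resolution of the cone of $f$. Since $Q$ is exact in high degrees, we have exact sequences
\[
0\to Z_n(Q)\to Z_n(C)\to Z_{n-1}(P)\to0\qquad(n\gg0).
\]
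If $f$ is the identity, $C$ is split exact and $Z_n(C)$ is projective, so $Z_{n-1}(P)\in\CA$ implies $Z_n(Q)\in\CA$. Hence the definition is independent of the resolution, and therefore invariant under quasi-isomorphisms. For arbitrary $f$, the sequences give the assertion on cones, because $\CA$ is closed under extensions. The assertion on shifts is clear.

(ii) Modules in $\CA$ have all their syzygies in $\CA$, and a bounded complex is built from its terms by shifts and cones. So (i) gives finite $\CA$-dimension first for complexes in $Ch^b(\CA)$, then for modules in $\bA$, and then for complexes in $Ch^b(\bA)$. For the second assertion, truncate an ordinary projective resolution of the module.

(iii) For $n\gg0$, take $X'=(0\to Z_n(P)\to P_n\to P_{n-1}\to\cdots)$.
\end{proof}

\section{The derived equivalence}

We construct in turn the two quasi-isomorphisms described in the introduction.

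\begin{lemma}\label{quotient}
Every $X\in Ch^b_{\SL}(\modr)$ has an exact subcomplex $W$ such that $X/W\in Ch^b(\SL)$.
\end{lemma}
\begin{proof}
As $\bigoplus_nX_n$ is noetherian, $X$ has a maximal exact subcomplex $W$. The complex $Y=X/W$ has the same homology as $X$. It has no nonzero exact subcomplex, since the preimage of one would be an exact subcomplex larger than $W$.

We prove $Y_n\in\SL$ by descending induction on $n$. Suppose $Y_{n+1}\in\SL$. Then $B_n(Y)$ and $H_n(Y)$ lie in $\SL$, and hence so does $Z=Z_n(Y)$. Let $\cp$ be an associated prime of $Y_n$, and choose $N\subseteq Y_n$ with $N\cong R/\cp$. If $N\cap Z$ were zero, $0\to N\to\partial N\to0$ would be a nonzero exact subcomplex of $Y$. So $Z$ contains a nonzero submodule of $R/\cp$, and $\cp\in\Supp Z$. Thus $\Supp Y_n\subseteq\Supp Z$, and $Y_n\in\SL$ by Lemma \ref{support}.
\end{proof}

\begin{lemma}\label{resolution}
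Assume \eqref{Q}. If $Y\in Ch^b(\SL)$ has finite $\CA$-dimension, there is a quasi-isomorphism $E\to Y$ with $E\in Ch^b(\bA\cap\SL)$.
\end{lemma}
\begin{proof}
We build $f\colon E\to Y$ one degree at a time. Suppose that $E\in Ch^b(\bA\cap\SL)$ is concentrated in degrees $<n$ and that the cone $C$ of $f$ is exact in degrees $<n$. For $n\ll0$ this holds with $E=0$. The module $Z_n(C)\subseteq E_{n-1}\oplus Y_n$ lies in $\SL$, so \eqref{Q} provides a surjection
\[
(a,b)\colon E_n\twoheadrightarrow Z_n(C),\qquad E_n\in\bA\cap\SL .
\]
Adjoin $E_n$ to $E$, with $\partial_n=-a$ and $f_n=b$. As $(a,b)$ takes values in cycles, $E$ is still a complex and $f$ is still a chain map. The cone acquires a summand $E_n$ in degree $n+1$ mapping onto $Z_n(C)$, so it becomes exact in degree $n$.

Continue until $n$ is so large that $Y_i=0$ for all $i>n$. Before the $n$-th step, $C$ vanishes above degree $n$ and is exact below it, so it is quasi-isomorphic to $\Sigma^nZ_n(C)$. Both $E$ and $Y$ have finite $\CA$-dimension, so $Z_n(C)\in\bA$ by Lemma \ref{dimension}. At this step we may therefore take $E_n=Z_n(C)$ and $(a,b)$ the identity, which makes the cone exact.
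\end{proof}

\begin{thm}\label{equivalence}
If \eqref{Q} holds, then $\rho\colon D^b(\bA\cap\SL)\to D^b_{\SL}(\CA)$ is an equivalence.
\end{thm}
\begin{proof}
Let $\CF\subseteq K^b_{\SL}(\modr)$ consist of the complexes of finite $\CA$-dimension. By Lemma \ref{dimension}, we have inclusions of full triangulated subcategories
\[
K^b(\bA\cap\SL)\ \subseteq\ \CF\cap K^b(\SL)\ \subseteq\ \CF\ \supseteq\ K^b_{\SL}(\CA).
\]
The first satisfies hypothesis (a) of Lemma \ref{fractions}, by Lemma \ref{resolution}. The second satisfies (b), by Lemmas \ref{quotient} and \ref{dimension}(i). The third satisfies (a), by Lemma \ref{dimension}(iii). Hence all three become equivalences when quasi-isomorphisms are inverted. A quasi-inverse of the third sends a complex to its $\CA$-resolution, so the resulting composite is $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency of \eqref{Q} is Theorem \ref{equivalence}. Necessity, which is not needed for (1)--(3), is Proposition \ref{converse} below. It remains to check \eqref{Q} in the three cases.

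Let $0\neq M\in\SL$ and $J=\Ann M$, so that $R/J\in\SL$. Since $M$ is a quotient of some $(R/J)^k$, it suffices to find an ideal $J'\subseteq J$ with $R/J'\in\bA\cap\SL$.

(1) Take $J'=J$. The syzygies of $R/J$ are locally free on an increasing sequence of open sets. These cover $\Spec R$ because $R$ is regular, so one of them equals $\Spec R$ and $\pd(R/J)<\infty$.

(2) Let $J'$ be generated by the regular sequence that $(*)$ provides. The Koszul complex is a finite free resolution of $R/J'$.

(3) The ideal $J$ contains a power of $I$, and hence some $I_n$. Take $J'=I_n$. As $I_n$ contains a power of $I$, we have $R/I_n\in\SL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Modules of finite projective dimension lie in $\bA$, so the first assertion follows from case (3). In prime characteristic $p$, base change along Frobenius preserves the acyclicity of finite projective resolutions of finitely generated modules \cite[Th\'eor\`eme I.1.7]{PS}. Thus $\pd(R/I)<\infty$ implies $\pd(R/I^{[p^n]})<\infty$ for all $n$. The filtration $\{I^{[p^n]}\}$ is equivalent to the $I$-adic one.
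\end{proof}

\section{Extending $\kappa$ to the Tate resolution}

Fix $\us$ and $M$ as in the introduction, and put $I=(\us)$. Recall that $\kappa^{u,r}$ multiplies the summand $M\,e_{j_1}\wedge\dots\wedge e_{j_i}$ by $(s_{j_1}\cdots s_{j_i})^{u-r}$.

\begin{defn}\label{def-tate}
A \emph{Tate complex} on $K(\us^u;M)$ is a complex $T$ containing $K(\us^u;M)$ as a subcomplex, such that $T_i=K_i(\us^u;M)\oplus F_i$ with $F_i$ free for all $i$ and $F_i=0$ for $i\leq1$.
\end{defn}

Examples are the Tate resolution \cite{Tate} of $R/(\us^u)$, when $M=R$, and the complex $T'(\us^u;M)$ of \cite[Definition 3.4]{GS}. To control the exponent we use an explicit exact subcomplex in place of a maximal one. For $r=1$ it is familiar from the comparison of multiplicities with Euler characteristics of Koszul complexes \cite[Chapter IV]{Serre}.

\begin{lemma}\label{strand}
There is an integer $h\geq0$ such that, for all $r\geq1$ and $u\geq h+rd$, the modules $W_i=I^{u-ir}K_i(\us^r;M)$, $0\leq i\leq d$, form an exact subcomplex of $K(\us^r;M)$.
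\end{lemma}
\begin{proof}
Let $S=R[x_1,\dots,x_d]$ with the standard grading. The Rees module $N=\bigoplus_{n\geq0}I^nM$ is a finitely generated graded $S$-module, with $x_j$ acting by $s_j$. For $u\geq rd$, the complex $W$ is the component of internal degree $u$ of $K(\ux^r;N)$. Since $\ux^r$ is a regular sequence in $S$,
\[
H_i(W)=\Tor_i^S(S/(\ux^r),N)_u .
\]
The module $\bigoplus_{i=0}^d\Tor^S_i(S/(\ux),N)$ is finitely generated and killed by $(\ux)$, so it vanishes in internal degrees $\geq h$ for some $h\geq0$. Filtering $S/(\ux^r)$ by degree gives quotients which are finite direct sums of $(S/(\ux))(-j)$ with $0\leq j<rd$. By the long exact sequences, every $\Tor_i^S(S/(\ux^r),N)$ vanishes in internal degrees $\geq h+rd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tate}]
Take $h$ and $W$ from Lemma \ref{strand}. For $1\leq i\leq d$, the image of $\kappa^{u,r}_i$ lies in $I^{i(u-r)}K_i(\us^r;M)\subseteq W_i$. As $W$ is exact, $H_i(\kappa^{u,r})=0$ for $i\geq1$.

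Let $T$ be a Tate complex, and let $\phi$ be $\kappa^{u,r}$ on $K(\us^u;M)$. This defines $\phi$ in degrees $\leq1$, with $\phi(T_1)\subseteq W_1$. Suppose $\phi$ has been defined in degrees $\leq i$, where $i\geq1$, commuting with $\partial$ and with $\phi(T_i)\subseteq W_i$. For each basis element $e$ of $F_{i+1}$, the element $\phi(\partial e)$ is a cycle of $W$. Choose $\phi(e)\in W_{i+1}$ with this boundary. This completes the induction.
\end{proof}

In \cite[Theorem 3.5]{GS}, one fixes $h$ with $H_i(\kappa^{h+rd,r})=0$ for all $i,r\geq1$ and uses the exponent $(h+l)\sum_{j<d}d^j+rd^d$, where $l\geq0$ is a further constant. Such an $h$ exists by Theorem \ref{tate}. The next statement covers every choice of it, and shows that $l$ can be dropped. The proof is the familiar argument with composites of maps that vanish on homology, as in \cite{Kelly}.

\begin{prop}\label{original}
Suppose $h\geq0$ and $H_i(\kappa^{h+rd,r})=0$ for all $i,r\geq1$. If $r\geq1$ and $u\geq h\sum_{j=0}^{d-1}d^j+rd^d$, then $\kappa^{u,r}$ extends to every Tate complex $T$ on $K(\us^u;M)$.
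\end{prop}
\begin{proof}
Put $r_d=r$ and $r_{m-1}=h+r_md$, so that $u\geq r_0$. Let $T^m$ be the subcomplex of $T$ spanned by $K(\us^u;M)$ and the $F_i$ with $i\leq m+1$. For $0\leq m\leq d$ we extend $\kappa^{u,r_m}$ to a chain map $\phi^m\colon T^m\to K(\us^{r_m};M)$, starting with $\phi^0=\kappa^{u,r_0}$.

Given $\phi^{m-1}$, the map $\psi=\kappa^{r_{m-1},r_m}\phi^{m-1}$ takes $m$-cycles to boundaries. Extend it to $\phi^m$ by sending each basis element $e$ of $F_{m+1}$ to an element with boundary $\psi(\partial e)$. Finally, $T^d$ agrees with $T$ in degrees $\leq d+1$ and $K(\us^r;M)$ vanishes above degree $d$, so $\phi^d$ extends by zero to $T$.
\end{proof}

\section{Remarks on condition (Q)}

The following proposition supplies the remaining implication in Theorem \ref{main}.

\begin{prop}\label{converse}
If $\rho$ is essentially surjective, then \eqref{Q} holds.
\end{prop}
\begin{proof}
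Let $M\in\SL$, and let $\us$ generate $J=\Ann M$. The Koszul complex $K(\us;R)$ lies in $Ch^b_{\SL}(\CA)$, since $J$ kills its homology. By hypothesis, some $E\in Ch^b(\bA\cap\SL)$ has the same homology. In particular $E$ is exact in negative degrees, so $Z_0(E)$ is quasi-isomorphic to the complex $0\to E_0\to E_{-1}\to\cdots$. Lemma \ref{dimension} gives $Z_0(E)\in\bA\cap\SL$. This module surjects onto $H_0(E)\cong R/J$, so a finite direct sum of copies of it surjects onto $M$.
\end{proof}

\begin{rmk}
The strong reducer property of \cite[Definition 4.1]{GS} implies \eqref{Q}. Indeed, a strong reducer of a nonzero module $M\in\SL$ is a finite $\CA$-resolution of a module in $\SL$ which surjects onto $M$. So Theorem \ref{equivalence} contains \cite[Theorem 4.5]{GS}. It also contains the version for a thick subcategory $\CT\supseteq\CA$ in \cite[Theorem 4.4]{GS}, because $\CT$ is resolving and $\overline{\CT}=\CT\supseteq\bA$.
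\end{rmk}

\end{document}
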